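\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\eg{\operatorname{eg}}
\def\eps{\varepsilon}

\title{\bf Embeddability of graphs on surfaces\\ and Kuratowski minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-Kuratowski graph is either $K_{3,t}$, or the union of $t$ copies of $K_5$ or of $K_{3,3}$ glued along at most two common vertices. Robertson and Seymour proved that a graph with no $t$-Kuratowski minor is embeddable into a surface whose Euler genus is bounded by a function of $t$. We determine the order of growth of the best such function: it is $\Theta(t^4)$. The proof does not use the structure theory of graph minors.
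\end{abstract}

\section{Introduction}\label{sec:intro}

Our point of departure is a theorem of Colin de Verdi\`ere, Medina, Rold\'an-Pensado, and Salazar~\cite{cmrs}, which extends a result of Ortner~\cite{ortner} on pseudocircles in the sphere. They consider an \emph{arrangement of graphs}, that is, a family of connected graphs one of which meets all the others, together with a rotation system on its union. They show that if the arrangement does not embed into the orientable surface of genus $g$, then some subarrangement of size at most $4g+5$ does not either, and that this bound is tight. Thus, once the rotations are prescribed, large genus always has a simple witness, whose size is known exactly.

Here we ask what the witnesses are when the rotations are \emph{not} prescribed. Small subarrangements no longer suffice. Indeed, replace each edge of $K_4$ by a path of length $n$, and consider the triangles formed by the resulting edges and a new vertex. Their union is not planar, but the union of any $n$ of them is. As in the theorem of Kuratowski and Wagner, the witnesses have to be minors.

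We follow the terminology of Mohar and Thomassen~\cite{mt}. The \emph{Euler genus} $\eg(G)$ of a graph $G$ is the least Euler genus of a surface, orientable or not, into which $G$ embeds. It does not increase under taking minors, and it is additive over components and blocks~\cite[Theorem~4.4.3]{mt}. Identifying two vertices increases it by at most two. An embedding of a connected graph that attains its Euler genus is cellular.

\medskip
\noindent{\bf Remark.} {\em All graphs are finite and simple, and $t\ge3$ is an integer. The constants hidden in $O(\cdot)$ are absolute, while those in $O_\eps(\cdot)$ depend only on $\eps$.}
\medskip

A \emph{$t$-Kuratowski graph} is either $K_{3,t}$, or the union of $t$ copies of $K_5$, or of $t$ copies of $K_{3,3}$, that are pairwise disjoint except for a common set of at most two vertices. Two common vertices are adjacent in all the copies or in none. There are eight such graphs for each $t$. Each has at most $10t$ edges and Euler genus at least $(t-2)/2$; see~\cite{fk}. Our main result is that they are the only causes of large Euler genus, with an optimal bound.

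\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $t\ge3$, every graph with no $t$-Kuratowski minor is embeddable into a surface of Euler genus at most $Ct^4$. Moreover, the bound is tight up to the value of $C$: for every $t\ge5$, some graph with no $t$-Kuratowski minor has Euler genus at least $(t-3)^3(t-5)/2$.
\end{theorem}

The qualitative form of this statement is the analogue of Kuratowski's theorem for graphs of large genus. It is due to Robertson and Seymour, and remained unpublished for about three decades.

\begin{theorem}[Robertson and Seymour~\cite{rs1,rs2}]\label{thm:rs}
There is a function $f$ such that every graph with no $t$-Kuratowski minor has Euler genus at most $f(t)$.
\end{theorem}

Their proof rests on the Graph Minors series, and we are not aware of any earlier explicit bound on $f$. Fulek and Kyn\v{c}l~\cite{fk}, whose formulation we follow, used Theorem~\ref{thm:rs} to obtain an approximate Hanani--Tutte theorem on surfaces. Christian, Richter, and Salazar~\cite{crs} proved a similar statement for graph-like continua. A related line of work bounds the \emph{size} of the excluded minors for a given surface; see Houdaigoui and Kawarabayashi~\cite{hk}. Those results do not describe the shape of the obstructions. We use neither them nor Theorem~\ref{thm:rs}.

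To describe the proof, let $A$ be a nonempty connected set of vertices of $G$ whose neighbourhood $N(A)$ has at most two vertices. Let $G\langle A\rangle$ be the graph induced by $A\cup N(A)$, with an edge added between the two neighbours if there are two. We say that $G$ is \emph{reduced} if $G\langle A\rangle$ is nonplanar for every such $A$. The core of the paper is the following, which we prove in Section~\ref{sec:prop}.

\begin{proposition}\label{P:main}
Every reduced graph with no $t$-Kuratowski minor has Euler genus $O(t^4)$.
\end{proposition}

We start from an optimal embedding, of Euler genus $h$, and summarize it by a minor with $O(h)$ vertices. Separator theorems cut this minor into pieces of bounded size, and a sunflower argument shows that only $O(t^4)$ of the pieces conceal a nonplanar subgraph. We redraw the other pieces in the plane and glue everything back together. This produces an embedding of Euler genus at most $h/2+O(t^4)$. The delicate point is that two pieces may meet along arbitrarily long paths, and each such path must be glued with a single handle.

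Several ingredients are classical: the sunflower argument and its extremal example go back to Erd\H{o}s and Rado~\cite{er}, the recursive use of separators to Lipton and Tarjan~\cite{lt}, and the rerouting of paths through their bridges to Tutte~\cite{tutte}. In Section~\ref{sec:thm} we deduce the upper bound of Theorem~\ref{thm:main} and give the construction that shows its tightness.

\section{Proof of Proposition~\ref{P:main}}\label{sec:prop}

Let $G$ be a connected graph, cellularly embedded on a surface other than the sphere. A \emph{frame} is a cellularly embedded subgraph $H$ of minimum degree at least two, together with the set $X$ of its vertices of degree at least three. (If $H$ is a cycle, we let $X$ consist of any two of its vertices.) The vertices of $X$ cut $H$ into paths, the \emph{segments}; the two ends of a segment may coincide.

If we cut the surface open along $H$, each face of $H$ becomes a closed disk. Its boundary consists alternately of \emph{corners}, which are copies of vertices of $X$, and of \emph{sides}, which are copies of segments without their ends. Each segment has two sides. Corners and sides are both called \emph{places}.

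A \emph{bridge} is either an edge not in $H$ with both ends in $H$, or a component of $G-V(H)$ together with its edges to $H$. The \emph{interior} of a bridge is the set of its vertices outside $H$. A bridge lies in one of the disks, and the points where it reaches the boundary of that disk are its \emph{feet}. It is \emph{local} if all its feet lie in the closure of one side. A bridge that is not local is \emph{thin} if it has feet in exactly two places, and \emph{wide} otherwise. A \emph{ribbon} is the set of all thin bridges with feet in two given places, provided this set is nonempty. A \emph{link} is a wide bridge or a ribbon.

We need four lemmas. The first is topological.

\begin{lemma}\label{L:frame}
Let $G$ be a connected reduced graph, cellularly embedded on a surface of Euler genus $h\ge1$. Then $G$ has a frame with $O(h)$ segments such that:
\begin{itemize}
\item[(F1)] no bridge is local;
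\item[(F2)] each link has feet in $O(1)$ places, and each place contains feet of $O(1)$ links;
\item[(F3)] on any side, no foot of a link lies strictly between two feet of another link.
\end{itemize}
\end{lemma}

The other three exploit the excluded minors.

\begin{lemma}\label{L:sun}
Let $J_1,\dots,J_N$ be nonplanar subgraphs of a graph with no $t$-Kuratowski minor. Let $A_i\subseteq V(J_i)$ be sets of size at most $r$ such that $V(J_i)\cap V(J_j)\subseteq A_i\cap A_j$ for $i\ne j$. Suppose that no three vertices lie together in more than $\mu\ge1$ of the sets $A_i$. Then $N\le c(r)\mu t^3$, where $c(r)$ depends only on $r$.
\end{lemma}

\begin{lemma}\label{L:sparse}
Let $F$ be a graph with no $t$-Kuratowski minor.
\begin{enumerate}
\item If $F$ has $n$ vertices, then it has $O(n+t^4)$ edges and $O(n+t^4)$ triangles.
\item If $F$ is bipartite with classes $S$ and $U$, and every vertex of $U$ has degree at least three, then $|U|=O(|S|+t^4)$.
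\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:sep}
For every $\eps>0$ there is an integer $r$ with the following property. Every $n$-vertex graph $F$ with no $t$-Kuratowski minor has a set $S$ of at most $\eps n+O_\eps(t^4)$ vertices, containing all vertices of degree greater than $r$, such that each component of $F-S$ has at most $r$ vertices.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:main}, assuming Lemmas~\ref{L:frame}--\ref{L:sep}]
Let $G$ be a reduced graph with no $t$-Kuratowski minor, and let $h:=\eg(G)$. Every component of $G$ is nonplanar. We embed each component into its own surface of minimum Euler genus, and apply Lemma~\ref{L:frame} to it. Let $H$ and $X$ be the unions of the resulting frames and vertex sets. By additivity and (F2), there are $O(h)$ segments and $O(h)$ links in all.

\medskip
\noindent\emph{Step 1: A minor of size $O(h)$.}
We define a graph $Q$ with three kinds of \emph{nodes}: the vertices of $X$, the segments that have an inner vertex, and the wide bridges. We identify a node with a connected set of vertices of $G$: respectively the vertex itself, the inner vertices of the segment, and the interior of the bridge. By (F1), each vertex of $G$ lies in exactly one node or in the interior of exactly one thin bridge. Two distinct nodes are adjacent in $Q$ if an edge or a thin bridge of $G$ joins them.

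Then $Q$ is a minor of $G$, and it has $n=O(h)$ nodes. By (F2), there is an absolute constant $\Delta$ that bounds the degree in $Q$ of every segment and every wide bridge. No two wide bridges are adjacent.

\medskip
\noindent\emph{Step 2: Cutting $Q$ into pieces.}
Let $\eps>0$ be a small constant, to be fixed at the end. Apply Lemma~\ref{L:sep} to $Q$; we may assume that $r\ge\Delta$. Call a node \emph{big} if its degree exceeds $r$. Thus big nodes are vertices of $X$. In the set given by the lemma, replace each wide bridge by all its neighbours, and call the result $S_0$. This set contains all big nodes and no wide bridge, it has size at most $\Delta\eps n+O_\eps(t^4)$, and each component of $Q-S_0$ has at most $r$ nodes.

For a component $K$ of $Q-S_0$, let $K^+$ consist of $K$, of its neighbourhood $N(K)$ in $Q$, and of all neighbours of the segments in $N(K)$. Let $J_K$ be the subgraph of $G$ formed by the nodes in $K^+$, together with all edges and thin bridges that join two of these nodes (possibly equal), not both big. We call $K$ a \emph{piece} if $J_K$ is planar, and \emph{bad} otherwise.

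We claim that there are $O_\eps(t^4)$ bad components. Each set $K^+$ has $O_\eps(1)$ nodes, and a node that is not big lies in at most $1+r+r\Delta$ of these sets. Hence we can select a fraction $1/O_\eps(1)$ of the bad components such that the corresponding sets $K^+$ pairwise share only big nodes. Let $A_K$ be the set of big nodes in $K^+$. The graph $J_K-A_K$ is connected, and every vertex of $A_K$ has a neighbour in it. If three vertices belonged to $t$ of the selected sets $A_K$, we would therefore obtain a $K_{3,t}$ minor. So Lemma~\ref{L:sun} applies with $\mu=t$, and proves the claim.

Let $S$ be obtained from $S_0$ by adding all nodes of bad components, except for the wide bridges. Then
\begin{equation}\label{eq:S}
|S|\le\Delta\eps n+O_\eps(t^4),
\end{equation}
and every component of $Q-S$ is a piece or a single wide bridge.

\medskip
\noindent\emph{Step 3: Counting the incidences with $S$.}
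We show that $Q-S$ has $O(|S|+t^4)$ components. At most $\Delta|S|$ components are adjacent to a segment in $S$. By Lemma~\ref{L:sparse}(2), applied after contracting the components, $O(|S|+t^4)$ of them have three or more neighbours.

Each remaining component $K$ has at most two neighbours, and they are vertices of $X$. The nodes of $K$ and the interiors of the thin bridges attached to them form a connected set $A$ of vertices of $G$ with $N(A)=N(K)$. Since $G$ is reduced, $G\langle A\rangle$ is nonplanar. For each pair $\{x,y\}$ that occurs as such a neighbourhood, contract one of the corresponding sets $A$ into $x$, so as to create the edge $xy$. By Lemma~\ref{L:sparse}(1), this uses $O(|S|+t^4)$ components. For the others, the graphs $G\langle A\rangle$ are now subgraphs of a minor of $G$, and Lemma~\ref{L:sun} shows that there are $O(t^3)$ of them.

This proves the bound on the number of components. We contract each component of $Q-S$ and apply Lemma~\ref{L:sparse}(1) once more, to obtain
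\begin{equation}\label{eq:inc}
|E(Q[S])|+\sum_K\bigl(1+|N(K)|\bigr)=O(|S|+t^4),
\end{equation}
where $K$ ranges over the components of $Q-S$. The constant in~\eqref{eq:inc} does not depend on $\eps$.

\medskip
\noindent\emph{Step 4: Cutting $G$ into planar parts.}
A piece $K$ \emph{owns} the wide bridges that are nodes of $K$, and the ribbons with a foot in a node of $K$. A link has at most one owner. If it has none, we call it \emph{free}; all its feet then lie in nodes of $S$.

On each segment $\sigma\in S$ we \emph{mark} $O(1)$ vertices, in two rounds. First we mark the ends of $\sigma$, and the first and last foot of each link on each side of $\sigma$. These marks cut $\sigma$ into \emph{stretches}. If a link has a foot at an inner vertex of a stretch $\tau$, then on the same side it has feet both before and after all inner vertices of $\tau$. So (F3) implies:
\begin{quote}
($*$) on each side of $\sigma$, the feet at the inner vertices of a stretch all belong to one link.
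\end{quote}
Second, for each stretch and each side, we mark the first and the last inner vertex of the stretch that carries a foot on that side. All the marks together cut $\sigma$ into $O(1)$ paths, which we call \emph{arcs}.

We now define a collection of planar graphs, the \emph{parts}.
\begin{itemize}
\item For each piece $K$, the part $G_K$ is the subgraph of $G$ formed by the segments in $K$, the one-edge segments with an end in $K$, the links owned by $K$, and the arcs that have a foot of one of these links at an inner vertex. It is a subgraph of $J_K$. We fix a plane embedding of $J_K$, and restrict it to $G_K$.
\item For each free link, we take the link as it is drawn in its disk, so that distinct feet are distinct vertices. We add the copies of arcs, on the boundary of the disk, that have one of its feet at an inner vertex.
\item Each arc with no foot at an inner vertex is a part, and so is each one-edge segment with both ends in $S$.
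\end{itemize}
Every edge of $G$ has a copy in some part. By ($*$), each arc has one or two copies; in the latter case we call it \emph{shared}. The inner vertices of a shared arc carry feet on both sides, and the two links concerned are not owned by a common piece.

We claim that \emph{in each part containing a copy of a shared arc $\rho$, all the other edges incident with inner vertices of this copy leave it on the same side.} For the part of a free link this is clear, as the copy lies on the boundary of the disk. So consider a part $G_K$. Let $\rho$ lie in the stretch $\tau$ of the segment $\sigma$, and let $P$ be the path formed by the inner vertices of $\tau$. Let $L_1$ and $L_2$ be the links given by ($*$) on the two sides, where $K$ owns $L_1$ but not $L_2$. The edges in question are edges of $L_1$.

For $i=1,2$ we define a connected set $Z_i$ of vertices of $J_K$. If $L_i$ is a wide bridge, then $Z_i$ is its interior. If $L_i$ is a ribbon, then one of its two places is the side of $\sigma$ just considered; let $\pi_i$ be the other. We let $Z_i$ consist of the interiors of the bridges of $L_i$, and of the vertices of $\pi_i$ from the first to the last foot of $L_i$ in $\pi_i$. (If $\pi_i$ is a corner, this is one vertex.) Every node that meets $Z_1$ is in $K$, and no node that meets $Z_2$ is in $K$. Hence $Z_1$ is disjoint from both $Z_2$ and $P$. The set $Z_2$ is disjoint from $P$ as well. This is obvious unless $\pi_2$ is the side of $\sigma$ on which $L_1$ reaches $P$, and in that case it follows from ($*$) and (F3).

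By the second round of marking, $Z_2$ has a neighbour $q$ on $P$ at or before the start of $\rho$, and a neighbour $q'$ on $P$ at or after its end. Suppose that two edges of $L_1$, incident with inner vertices $p$ and $p'$ of $\rho$, leave $P$ on opposite sides in the plane embedding of $J_K$. (Possibly $p=p'$.) These edges, the subpath of $P$ between $p$ and $p'$, and a path in $Z_1$ form a cycle that separates $q$ from $q'$. But $q$ and $q'$ are joined through $Z_2$, which avoids this cycle. This contradiction proves the claim.

\medskip
\noindent\emph{Step 5: Gluing the parts.}
Draw all the parts disjointly on a sphere. For a shared arc, the claim shows that a face runs along each of the two copies of its inner path. Remove from each of these faces a narrow open disk whose boundary contains that copy, and glue the two boundaries so that the copies are identified. This increases the Euler genus of the surface by two. Distinct arcs have disjoint inner paths, so we can do this for all $O(|S|)$ shared arcs.

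A vertex of $G$ that still has several copies is marked or belongs to $X\cap S$. Identifying these copies yields $G$, up to parallel edges, and each identification costs at most two. It remains to count the copies. The part $G_K$ contains $O(|N(K)|)$ of them, and every other part contains $O(1)$ of them by (F2). The parts other than the $G_K$ are of three kinds:
\begin{itemize}
\item those that involve a segment in $S$, of which there are $O(|S|)$;
\item wide bridges, which are components of $Q-S$;
\item one-edge segments and ribbons between two corners, which are edges of $Q[S]$.
\end{itemize}
(A thin bridge with feet in two corners is a single edge, since otherwise its interior would contradict the assumption that $G$ is reduced.) By~\eqref{eq:inc}, there are $O(|S|+t^4)$ copies in all.

We have shown that $h=O(|S|+t^4)$. By~\eqref{eq:S} and $n=O(h)$, this gives $h\le c\eps h+O_\eps(t^4)$ for an absolute constant $c$. Taking $\eps=1/(2c)$, we conclude that $h=O(t^4)$.
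\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:frame}]
Call a frame \emph{good} if it has only one face, or if each of its faces has at least seven corners. A frame with one face exists: delete edges that separate two distinct faces for as long as possible, and then repeatedly delete vertices of degree one. If a good frame has $m$ segments and is not a cycle, then $|X|\le2m/3$ and there are at most $1+2m/7$ faces, so Euler's formula gives $m\le21h$. We choose a good frame with as many faces as possible and, subject to this, with as many edges in non-local bridges as possible.

We first prove (F1). Let $B$ be a local bridge, with feet in the closure of a side $\alpha$ of a segment $\sigma$. Let $p$ and $q$ be its extreme feet. They are distinct points, as otherwise the interior of $B$ would contradict that $G$ is reduced. Call the open interval of $\sigma$ between $p$ and $q$ the \emph{span} of $B$.

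Suppose that some non-local bridge has a foot in this span. A path of $B$ from $p$ to $q$ cuts off a disk from the face, and every bridge inside this disk is local. So the foot lies on the other side $\alpha'$ of $\sigma$. Replace the subpath of $\sigma$ from $p$ to $q$ by the path in $B$. This moves $H$ across a disk, and so it preserves the number of faces and the number of corners of each face. The non-local bridges with no foot in the span are unchanged. Those with a foot in the span become part of a single bridge, which also contains the old subpath. This bridge has feet at $p$ and $q$ on $\alpha'$, and retains a foot outside the closure of $\alpha'$, so it is not local. The number of edges in non-local bridges has increased, a contradiction.

Now suppose that there is a local bridge at $\sigma$, and let the open interval $(p,q)$ be a component of the union of the spans of all such bridges. Take the subpath of $\sigma$ from $p$ to $q$, together with the local bridges whose spans lie in $(p,q)$. By the previous paragraph, this subgraph meets the rest of $G$ only in $p$ and $q$. It can be drawn in a disk with $p$ and $q$ on the boundary, by placing the bridges above or below the subpath according to their side. Since $G$ is simple, it has a vertex other than $p$ and $q$. This contradicts that $G$ is reduced, and proves (F1).

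For (F2), suppose that two feet of a bridge cut the boundary of its disk into two intervals, each with at least seven corners in its interior. Adding to $H$ a path (or cycle) of the bridge between these feet would give a good frame with more faces. Hence any two places containing feet of the same bridge are at distance at most $14$ in the cyclic order of places. Moreover, two wide bridges cannot have feet in the same three places: contracting these places, and joining them to a point outside the disk, would give a plane drawing of $K_{3,3}$. Thus a link is determined by its set of places, and (F2) follows.

For (F3), let $p$ and $p'$ be feet of a link $L$ on a side $\alpha$, and let $B$ be a bridge not in $L$ with a foot strictly between them. If $p$ and $p'$ are feet of the same bridge of $L$, then that bridge encloses $B$, and so $B$ is local. Otherwise $L$ is a ribbon between $\alpha$ and a place $\pi$, and two of its bridges confine $B$ to a region whose boundary meets no places other than $\alpha$ and $\pi$. Then $B$ is local or belongs to $L$. In all cases we reach a contradiction.
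\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:sun}]
For $0\le j\le3$, let $N_j$ be the largest number of sets $A_i$ that contain a common set of $j$ vertices. Thus $N_0=N$ and $N_3\le\mu$.

Fix a set $B$ of $j\le2$ vertices. Let $I$ be a maximal set of indices such that $B\subseteq A_i$ for all $i\in I$ and the sets $A_i\setminus B$ are pairwise disjoint. The graphs $J_i$ with $i\in I$ pairwise meet exactly in $B$. In each of them choose a nonplanar component, and partition its vertices into the branch sets of a $K_5$ minor or of a $K_{3,3}$ minor.

The \emph{type} of $i$ records which of the two minors is used, and which vertices of $B$ lie in the chosen component. If two of them do, it also records whether their branch sets are equal, adjacent in the minor, or nonadjacent in the minor. There are at most $12$ types. If $t$ indices had the same type, contracting all their branch sets would give a $t$-Kuratowski minor. Hence $|I|<12t$.

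By maximality, every other $A_i$ containing $B$ contains one of the at most $12rt$ vertices of $\bigcup_{k\in I}A_k\setminus B$. Therefore $N_j\le12t+12rtN_{j+1}$ for $j=0,1,2$, and the lemma follows.
\end{proof}

The next proof uses a theorem of Fiorini, Joret, Theis, and Wood~\cite{fjtw}: there are constants $d_0$ and $c_0\ge1$ such that every graph with at most $n$ vertices and average degree at least $d_0$ has a subgraph with at most $c_0\log n$ vertices that contains a $K_5$ minor.

\begin{proof}[Proof of Lemma~\ref{L:sparse}]
(1) Take a maximal family of disjoint subgraphs of $F$, each with at most $c_0\log n$ vertices and with a $K_5$ minor. Let $Y$ be the set of their vertices. The family has fewer than $t$ members, so $p:=|Y|\le c_0t\log n$. Every subgraph of $F-Y$ has average degree less than $d_0$, and hence the edges of $F-Y$ can be oriented with all outdegrees at most $d_0$.

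For $v\notin Y$, let $d(v)$ be the number of neighbours of $v$ in $Y$. We classify edges and triangles by their number of vertices in $Y$, and use the orientation for those with at least two vertices outside $Y$. This shows that their total number is
\[
O\Bigl(n+p^3+\sum_{v\notin Y}d(v)^2\Bigr).
\]
Since $F$ has no $K_{3,t}$ subgraph, any three vertices have fewer than $t$ common neighbours, and so
\begin{equation}\label{eq:triples}
\sum_{v\notin Y}\binom{d(v)}3\le tp^3.
\end{equation}
If $n\ge t^5$, then $tp^3=O(n^{4/5}\log^3n)=O(n)$, and we are done.

Assume that $n<t^5$, and put $\ell:=(5c_0\log t)^3$, so that $p^3\le\ell t^3=O(t^4)$. We may assume that $t\ge3\ell^4$, since otherwise $t$ and $n$ are bounded by an absolute constant. The vertices with $d(v)\le2$ contribute $O(n)$ to $\sum d(v)^2$. By~\eqref{eq:triples}, those with $d(v)\ge\ell$ contribute $O(tp^3/\ell)=O(t^4)$. Let $V'$ be the set of the remaining vertices outside $Y$. It suffices to show that $\sum_{v\in V'}\binom{d(v)}3=O(t^4)$.

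Call a triple of vertices of $Y$ \emph{heavy} if it has at least $t/\ell$ common neighbours in $V'$. The triples that are not heavy contribute at most $p^3t/\ell\le t^4$ to the sum. A vertex of $V'$ is a common neighbour of at most $\ell^3$ triples, and $t/\ell\ge3\ell^3$. So, by Hall's theorem, we can assign to each heavy triple three of its common neighbours in $V'$, without using any vertex twice. Lemma~\ref{L:sun}, applied to the resulting copies of $K_{3,3}$ with $\mu=1$, shows that there are $O(t^3)$ heavy triples. Each contributes less than $t$, which completes the proof of (1).

(2) Delete edges so that every vertex of $U$ has degree exactly three. If three or more vertices of $U$ have the same neighbourhood, then they give a copy of $K_{3,3}$. By Lemma~\ref{L:sun} with $\mu=1$, there are $O(t^3)$ such neighbourhoods, and each is shared by fewer than $t$ vertices. After discarding these $O(t^4)$ vertices, each neighbourhood occurs at most twice.

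We build a minor $F'$ of $F$ on the vertex set $S$, starting with no edges. We examine the vertices $u\in U$ in turn. If two neighbours of $u$ are not yet adjacent in $F'$, we use $u$ to join them. Otherwise the neighbours of $u$ form a triangle of $F'$. Thus the number of vertices left in $U$ is at most the number of edges of $F'$ plus twice its number of triangles. This is $O(|S|+t^4)$ by (1).
\end{proof}

For the last lemma we need the separator theorem of Alon, Seymour, and Thomas~\cite{ast}: every $n$-vertex graph with no $K_k$ minor has a set of at most $k^{3/2}\sqrt n$ vertices whose removal leaves components with at most $2n/3$ vertices each. Applying it repeatedly, as in~\cite{lt}, shows that for every $b\ge1$ one can remove $O(k^{3/2}n/\sqrt b)$ vertices and leave components with at most $b$ vertices each.

\begin{proof}[Proof of Lemma~\ref{L:sep}]
The graph $F$ has no $K_{5t}$ minor. So we can remove $\eps n/3$ vertices and leave components with $O(t^3/\eps^2)$ vertices each. Fewer than $2t$ of these components are nonplanar, since otherwise $t$ of them would contain the same graph $K_5$ or $K_{3,3}$ as a minor. We remove these components entirely, at a cost of $O(t^4/\eps^2)$ vertices.

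What remains is planar. Using the separator theorem with $k=5$, we remove another $\eps n/3$ vertices and leave components with $O(1/\eps^2)$ vertices each. Finally, by Lemma~\ref{L:sparse}(1), only $O((n+t^4)/r)$ vertices of $F$ have degree greater than $r$. We remove them as well, choosing $r$ large enough in terms of $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

\subsection{Upper bound}

Given a graph with no $t$-Kuratowski minor, let $G$ be a minimal minor of it with the same Euler genus. By Proposition~\ref{P:main}, it is enough to check that $G$ is reduced.

Suppose that $G\langle A\rangle$ is planar for some connected set $A$ with at most two neighbours. If $|N(A)|\le1$, then any embedding of $G-A$ extends to $G$, by drawing $G\langle A\rangle$ inside a face. If $N(A)=\{x,y\}$, then $G-A+xy$ is a proper minor of $G$. Any embedding of it yields an embedding of $G$ on the same surface, by drawing $G\langle A\rangle$ in a narrow disk along the edge $xy$. Both cases contradict the minimality of $G$.

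\subsection{Tightness of the bound}

Let $t\ge5$ and $s:=t-3$. The graph $W_s$ has vertices
\[
x_i,\qquad y_{ij},\qquad z_{ijk},\qquad u_{ijkl}\qquad\qquad(1\le i,j,k,l\le s),
\]
and its edges join each $u_{ijkl}$ to $x_i$, $y_{ij}$, and $z_{ijk}$. It has $s$ components and $s^2$ blocks, one for each pair $(i,j)$. Each block consists of $s$ copies of $K_{3,s}$ sharing $x_i$ and $y_{ij}$.

A block is bipartite, with $s^2+s+2$ vertices and $3s^2$ edges. By Euler's formula, its Euler genus is at least $3s^2/2-(s^2+s+2)+2=s(s-2)/2$. Additivity over blocks gives
\[
\eg(W_s)\ge\frac{s^3(s-2)}2=\frac{(t-3)^3(t-5)}2.
\]

It remains to see that $W_s$ has no $t$-Kuratowski minor. There are four cases.
\begin{itemize}
\item Deleting the $s$ vertices $x_i$ leaves a planar graph. So no minor of $W_s$ contains $t$ disjoint nonplanar graphs.
\item If the $t$ copies share one vertex, then their union is connected and contains $t$ disjoint cycles. But each component of $W_s$ becomes a forest when its $s+1$ vertices $x_i,y_{i1},\dots,y_{is}$ are deleted.
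\item If the $t$ copies share two vertices, then their union is $2$-connected and contains $t$ disjoint edges. But in each block of $W_s$, the $s+2$ vertices $x_i,y_{ij},z_{ij1},\dots,z_{ijs}$ cover all the edges, and the vertex cover number does not increase under taking minors.
\item The graph $W_s$ is obtained by clique-sums of order at most two from graphs with $s+3$ vertices, namely the copies of $K_{3,s}$ with the edge $x_iy_{ij}$ added. The graph $K_{3,t}$ is $3$-connected, so it would be a minor of one of them. But it has $t+3$ vertices.
\end{itemize}
This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

The graphs $W_s$ have low connectivity, and it is natural to ask how much this matters. The complete graph $K_{t+2}$ is too small to have a $t$-Kuratowski minor, and its Euler genus is of order $t^2$. We do not know whether the bound in Theorem~\ref{thm:main} drops to $O(t^2)$ for $3$-connected graphs.

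Theorem~\ref{thm:main} allows the surface to be nonorientable. If one insists on orientable surfaces, as in~\cite{cmrs}, then the list of minors has to be enlarged, because large projective walls have Euler genus one and large orientable genus. Fulek and Kyn\v{c}l~\cite{fk} deduce from Theorem~\ref{thm:rs} that adding the projective $t$-wall to the list is enough. The graphs $W_s$ have treewidth at most three, so the optimal bound in their theorem is also at least of order $t^4$. We have not proved a matching upper bound in that setting. Our argument does not control orientability, since the handles used in Step~5 to glue the shared arcs may be twisted.

\begin{thebibliography}{99}

\bibitem{ast} N.~Alon, P.~Seymour, and R.~Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{crs} R.~Christian, R.~B.~Richter, and G.~Salazar, Embedding a graph-like continuum in some surface, \emph{J. Graph Theory} 79 (2015).

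\bibitem{cmrs} \'E.~Colin de Verdi\`ere, C.~Medina, E.~Rold\'an-Pensado, and G.~Salazar, Embeddability of arrangements of pseudocircles and graphs on surfaces, arXiv:1704.07688.

\bibitem{er} P.~Erd\H{o}s and R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{fjtw} S.~Fiorini, G.~Joret, D.~O.~Theis, and D.~R.~Wood, Small minors in dense graphs, \emph{European J. Combin.} 33 (2012), 1226--1245.

\bibitem{fk} R.~Fulek and J.~Kyn\v{c}l, The $\mathbb Z_2$-genus of Kuratowski minors, \emph{Discrete Comput. Geom.} 68 (2022), 425--447.

\bibitem{hk} S.~Houdaigoui and K.~Kawarabayashi, An almost quadratic bound for the minimal excluded minors for a surface, arXiv:2604.02796.

\bibitem{lt} R.~J.~Lipton and R.~E.~Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} 9 (1980), 615--627.

\bibitem{mt} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

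\bibitem{ortner} R.~Ortner, Embeddability of arrangements of pseudocircles into the sphere, \emph{European J. Combin.} 29 (2008), 457--469.

\bibitem{rs1} N.~Robertson and P.~Seymour, Excluding disjoint Kuratowski graphs, preprint, 2024.

\bibitem{rs2} N.~Robertson and P.~Seymour, Excluding sums of Kuratowski graphs, preprint, 2024.

\bibitem{tutte} W.~T.~Tutte, \emph{Graph Theory}, Addison-Wesley, 1984.

\end{thebibliography}

\end{document}
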